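\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp bounds for perturbed pendulum equations]
{Sharp bounds for rotary and simultaneous bifurcations in perturbed pendulum equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ddot x+\sin(x)=\ve\sum_{s=0}^m Q_{n,s}(x)\,\dot x^s$, where the $Q_{n,s}$ are trigonometric polynomials of degree at most $n$. For all $n$ and $m$ we find the maximum number of zeros of the first Melnikov function in each rotary region. When $n,m\ge1$ it equals $n+m+r+\max\{0,\lfloor (m-2n)/4\rfloor\}$, with $r=\lfloor (m-1)/2\rfloor$. For $n,m\ge 1$ we also determine how many oscillatory and rotary zeros can coexist. In particular, the maximum total number of zeros on the cylinder is $3n+m+3r-2$.
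\end{abstract}

\maketitle

\section{Introduction}

The second part of Hilbert's $16^{th}$ Problem asks how many limit cycles a planar polynomial vector field of given degree can have. Arnold's infinitesimal version concerns small perturbations of Hamiltonian systems. There, the first order term of the displacement map along a family of closed orbits is an Abelian integral, the \emph{first Melnikov function}. If it is not identically zero, its number of zeros, counting multiplicity, bounds the number of limit cycles born from these orbits, and each simple zero produces a hyperbolic limit cycle.

This paper deals with the trigonometric form of the problem posed by Gasull, Geyer and Ma\~nosas in \cite{GGM}. Consider on the cylinder the system
\begin{equation}\label{E-sys}
\dot x=y,\qquad \dot y=-\sin(x)+\ve\sum_{s=0}^m Q_{n,s}(x)\,y^s,
\end{equation}
where the $Q_{n,s}$ are real trigonometric polynomials of degree at most $n$. For $\ve=0$ the energy $h=y^2/2+1-\cos(x)$ is conserved. The levels $h\in(0,2)$ are contractible ovals $\gamma_h$, which fill the \emph{oscillatory region} $\cR^0$. Each level $h>2$ consists of two non-contractible ovals $\gamma_h^\pm\subset\{\pm y>0\}$, which fill the \emph{rotary regions} $\cR^\pm$. The corresponding Melnikov functions are
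\[
M^0(h)=\int_{\gamma_h}\sum_{s=0}^mQ_{n,s}(x)y^s\,dx,\qquad
M^\pm(h)=\int_{\gamma^\pm_h}\sum_{s=0}^mQ_{n,s}(x)y^s\,dx .
\]
We orient $\gamma_h$ by the flow and $\gamma_h^\pm$ by increasing $x$. Particular cases were studied by Sanders and Cushman \cite{SC} for the Josephson equation, and by Morozov \cite{Mor} for the perturbation $y\cos(nx)$.

Throughout the paper we write
\[
r=\lfloor (m-1)/2\rfloor,\qquad p=\lfloor m/2\rfloor,\qquad L=n+r,\qquad d=n+2r,
\]
so that $m=p+r+1$. We denote by $c^0$ the number of zeros of $M^0$ in $(0,2)$ and by $c^\pm$ that of $M^\pm$ in $(2,\infty)$, counting multiplicity, whenever the function is not identically zero. The main theorem of \cite{GGM} states that
\begin{equation}\label{E-old}
c^\pm\le 2n+2m+p+2,\qquad c^0\le 2n+2r+1 .
\end{equation}

The oscillatory region is now well understood. Tian, Jing and Zhang \cite{TJZ} found the sharp number of zeros near $h=0$. After partial results of Cen and Liu, described in \cite{CCZ}, Cen, Chen and Zhang \cite{CCZ} proved that for $n,m\ge 1$
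\begin{equation}\label{E-osc}
c^0\le n+2r+\lfloor (n-1)/2\rfloor,
\end{equation}
and that this bound is attained. In the rotary regions, sharp bounds were obtained in \cite[Theorem C]{GGM} when only one odd power of $y$ is present. We are not aware of an improvement of the first bound in \eqref{E-old} for the full family. Our first result gives the optimal one.

\begin{thmx}\label{T-A}
Set $N(n,m)=m$ if $n=0$ or $m=0$, and otherwise
\[
N(n,m)=n+m+\Big\lfloor\frac{m-1}{2}\Big\rfloor+\max\Big\{0,\Big\lfloor\frac{m-2n}{4}\Big\rfloor\Big\}.
\]
If $M^+$ is not identically zero, it has at most $N(n,m)$ zeros in $(2,\infty)$, counting multiplicity. For all $n$ and $m$ there is a system \eqref{E-sys} for which $M^+$ has exactly $N(n,m)$ zeros, all of them simple. The same holds for $M^-$.
\end{thmx}

For $n,m\ge1$ the functions $M^+$ form a space of dimension $n+m+r+1$. Hence this space is Chebyshev if and only if $m\le 2n+3$.

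Section 5 of \cite{GGM} raises the problem of simultaneous bifurcation from the three regions, and solves it for two small subfamilies. Limit cycles near the separatrices were studied later by Shi, Han and Zhang \cite{SHZ}. The next two theorems determine how many contractible and non-contractible cycles can be produced together at first order.

\begin{thmx}\label{T-B}
Let $n,m\ge1$ and assume that $M^0\not\equiv0$. Then $M^\pm\not\equiv0$ and
\begin{equation}\label{E-sim}
c^-+c^+\le m+2L-1,\qquad 2c^0+c^-+c^+\le m+4L-2 .
\end{equation}
In particular, $c^-+c^0+c^+\le m+3L-2$.
\end{thmx}

The excluded case is trivial: if $M^0\equiv0$, then $M^+=M^-$ is a polynomial of degree at most $p$.

The right-hand side of \eqref{E-osc} equals $L-1+\lceil d/2\rceil$. Therefore the integer pairs $(c^0,c^-+c^+)$ that satisfy \eqref{E-osc} and \eqref{E-sim}, and are maximal for the componentwise order, are
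\begin{equation}\label{E-pairs}
(L-1,\;m+2L-1)\quad\text{and}\quad (L-1+k,\;m+2L-2k),
\end{equation}
where $1\le k\le\lceil d/2\rceil$.

\begin{thmx}\label{T-C}
Let $n,m\ge1$. Each pair in \eqref{E-pairs} equals $(c^0,c^-+c^+)$ for some system \eqref{E-sys} whose Melnikov functions have only simple zeros. In particular, the three bounds in Theorem~\ref{T-B} are sharp, and \eqref{E-sys} can have $m+3L-2$ hyperbolic limit cycles for all small $\ve\neq0$.
\end{thmx}

As an illustration take $n=1$ and $m=3$, the example discussed in the introduction of \cite{GGM}. Theorem~\ref{T-A} replaces the bound $c^\pm\le11$ of \eqref{E-old} by the exact value $5$. The three separate maxima add up to $5+3+5=13$, but at most $7$ zeros coexist. The maximal pairs are $(1,6)$, $(2,5)$ and $(3,3)$.

For the upper bound in Theorem~\ref{T-A} we show that a suitable derivative of $M^+$, expanded at infinity, belongs to a space of hypergeometric series of the type used in \cite{CCZ}, and we apply the zero estimate of that paper. The zeros in excess of the dimension count come from orthogonality relations, which we obtain by contour integration. Theorem~\ref{T-B} combines the argument principle, in the manner of Petrov \cite{Pet}, with a positivity property: the product of the integrals over the two vanishing cycles has an imaginary part of constant sign on each cut.

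Sections~\ref{S-A}, \ref{S-B} and \ref{S-C} contain the proofs of Theorems~\ref{T-A}, \ref{T-B} and \ref{T-C}. Section~\ref{S-D} discusses how the rotary zeros are shared between $\cR^-$ and $\cR^+$.

\section{Proof of Theorem A}\label{S-A}

If $m=0$ the functions $M^\pm$ are constant, so we assume $m\ge1$. Put
\[
t=h/2,\qquad u=\sin^2(x/2),\qquad d\omega=\frac{du}{\sqrt{u(1-u)}} .
\]
Then $y^2=4(t-u)$ on the ovals, and $dx=d\omega$ for $0<x<\pi$. By symmetry, the odd part of $Q_{n,s}$ does not contribute to the Melnikov functions, and the even powers of $y$ do not contribute to $M^0$. The even part of $Q_{n,s}$ is an arbitrary polynomial in $u$ of degree at most $n$.

Given a real polynomial
\begin{equation}\label{E-f}
f(t,u)=\sum_{i=0}^n\sum_{j=0}^r f_{ij}\,u^i(t-u)^j,
\end{equation}
define
\[
F(t)=\int_0^1f(t,u)\sqrt{t-u}\,d\omega\qquad (t>1)
\]
and, for $0<t<1$,
\[
F_0(t)=\int_0^tf(t,u)\sqrt{t-u}\,d\omega,\qquad
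F_1(t)=\int_t^1f(t,u)\sqrt{u-t}\,d\omega .
\]
Separating even and odd powers of $y$ we obtain
\begin{equation}\label{E-M}
M^\pm(2t)=P(t)\pm F(t),\qquad M^0(2t)=2F_0(t).
\end{equation}
As the perturbation varies, $P$ runs over all real polynomials of degree at most $p$ and, independently, $f$ runs over all polynomials \eqref{E-f}. Let $\cV$ be the vector space of the functions $F$. The polynomial $f^*(t,u)=f(1-t,1-u)$ is again of the form \eqref{E-f}, and its integrals satisfy
\begin{equation}\label{E-sym}
F_0^*(t)=F_1(1-t),\qquad F_1^*(t)=F_0(1-t).
\end{equation}

From now on we assume $n\ge1$, unless stated otherwise. We write $\HH$ for the open upper half-plane. Roots and logarithms are principal, and values on a cut are limits from $\HH$. The first lemma collects the standard analytic properties of these elliptic integrals.

\begin{lemma}\label{L-an}
The following statements hold.
\begin{enumerate}[(a)]
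\item The functions $F/\sqrt t$, $F_0$ and $F_1$ extend holomorphically to $\C\setminus[0,1]$, $\C\setminus[1,\infty)$ and $\C\setminus(-\infty,0]$, respectively, and are real at the real points of these domains. Moreover $F_0(0)=F_1(1)=0$. The functions $F,F_0,F_1$ are continuous on $\overline\HH$, where
\begin{equation}\label{E-rel}
F=F_0+\ii F_1 .
\end{equation}
\item As $|t|\to\infty$, $F=O(|t|^{r+1/2})$ and $F_0,F_1=O(|t|^{L+1/2})$.
\item There is a function $A$, holomorphic in $|t-1|<1$ and real on $(0,2)$, such that
\[
F=A+\tfrac1\pi F_1\log(t-1),\qquad F_0=A+\tfrac1\pi F_1\log(1-t).
\]
\item If one of $F,F_0,F_1$ vanishes identically, so do the other two.
\end{enumerate}
\end{lemma}

\begin{proof}
The claims on $F$ in (a) and (b) follow from its definition, since $\sqrt{t-u}=\sqrt t\sqrt{1-u/t}$. For $f=u^i(t-u)^j$ the substitution $u=tv$ gives
\begin{equation}\label{E-euler}
F_0(t)=t^{i+j+1}\int_0^1v^{i-1/2}(1-v)^{j+1/2}(1-tv)^{-1/2}\,dv .
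\end{equation}
This extends $F_0$, and \eqref{E-sym} extends $F_1$. Identity \eqref{E-rel} holds on $(0,1)$, hence on $\HH$. At every real point at least one of $F_0,F_1$ is holomorphic, so \eqref{E-rel} gives the continuity of the other one. This proves (a).

Since $|1-tv|\ge\big|1-|t|v\big|$, the integral in \eqref{E-euler} is $O(|t|^{-1/2})$ if $i\ge1$ and $O(|t|^{-1/2}\log|t|)$ if $i=0$. As $n\ge1$, this proves (b).

The function $A=F-\frac1\pi F_1\log(t-1)$ is holomorphic in the upper half of the disc $|t-1|<1$ and continuous up to its diameter. By \eqref{E-rel} it is real there, so (c) follows by Schwarz reflection.

If $F\equiv0$, then $F_0\equiv F_1\equiv0$ by \eqref{E-rel}. If $F_0\equiv0$, then $F_1\log(1-t)$ is holomorphic at $t=1$, which forces $F_1\equiv 0$ and hence $F\equiv0$. The case $F_1\equiv0$ follows from \eqref{E-sym}.
\end{proof}

Put $\psi_{2j}=(t-1)^j$ and $\psi_{2j-1}=(t-1)^j\log|t-1|$, so that $\psi_{l+1}=o(\psi_l)$ as $t\to1$. Let $\lambda_{2j}$ and $\lambda_{2j-1}$ be the $j$-th Taylor coefficients at $t=1$ of $A$ and $F_1/\pi$, respectively. For real $t$ near $1$,
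\begin{equation}\label{E-loc}
\sum_{l\ge0}\lambda_l\psi_l(t)=\begin{cases}F(t),&t>1,\\ F_0(t),&t<1.\end{cases}
\end{equation}
If $\lambda_0=\dots=\lambda_{l-1}=0$, then
\begin{equation}\label{E-ord}
A=O\big(|t-1|^{\lceil l/2\rceil}\big),\qquad F_1=O\big(|t-1|^{\lfloor l/2\rfloor+1}\big).
\end{equation}
The same applies to the expansion of $P+F$, with $P+A$ in place of $A$.

We turn to the expansion at infinity. For $a,b\in\frac12+\Z$ and an integer $c\ge1$, let $\cH(a,b;c)$ be the space of functions
\begin{equation}\label{E-H}
g(\xi)=\sum_{k\ge0}R(k)\,\frac{\Gamma(k+a)\Gamma(k+b)}{k!\,\Gamma(k+c)}\,\xi^k,\qquad |\xi|<1,
\end{equation}
where $R$ is a real polynomial of degree at most $d$.

\begin{proposition}\label{P-series}
The space $\cV$ has dimension $d+1$ and consists of the functions
\begin{equation}\label{E-inf}
F(t)=\sum_{k\ge0}\mu_k\,t^{r+\frac12-k},\qquad
\mu_k=R(k)\,\frac{\Gamma(k-r-\frac12)\Gamma(k-r+\frac12)}{k!\,(k+n)!},
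\end{equation}
with $\deg R\le d$. For $F\not\equiv0$ we have $F^{(p+1)}(t)=t^{r-p-1/2}g(1/t)$, where $g$ is a nonzero element of $\cH(p-r+\frac12,\frac12-r;n+1)$.
\end{proposition}

\begin{proof}
For $f=u^i(t-u)^j$ the binomial series gives
\[
F(t)=\frac{\sqrt\pi}{\Gamma(-j-\frac12)}\sum_{q\ge0}
\frac{\Gamma(q-j-\frac12)\,\Gamma(q+i+\frac12)}{q!\,(q+i)!}\;t^{j+\frac12-q}.
\]
Put $q=k-r+j$. The sum takes the form \eqref{E-inf} with $R=R_{ij}$, where
\[
R_{ij}(k)=\prod_{\nu=0}^{r-j-1}(k-\nu)\prod_{\nu=0}^{L-i-j-1}(k+n-\nu)\prod_{\nu=0}^{i+j-1}\big(k-r+\tfrac12+\nu\big).
\]
This polynomial has degree $d-j$. For an integer $\nu\ge0$, it vanishes at $k_\nu=r-\frac12-\nu$ if and only if $\nu<i+j$.

We claim that the $d+1$ polynomials $R_{0j},R_{1j}$ $(0\le j<r)$ and $R_{ir}$ $(0\le i\le n)$ are linearly independent. In a nontrivial relation, let $j$ be the smallest second index that occurs. If $j<r$, evaluation at $k_j$ shows that $R_{0j}$ does not occur. Then $R_{1j}$ is the only term of degree $d-j$, which is impossible. If $j=r$, take the smallest $i$ that occurs; evaluation at $k_{i+r}$ gives a contradiction. This proves the claim and the first statement.

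Differentiating \eqref{E-inf} $p+1$ times lowers each exponent by $p+1$ and replaces $\Gamma(k-r-\frac12)$ by $(-1)^{p+1}\Gamma(k+p-r+\frac12)$. This gives the second statement.
\end{proof}

Let $Z(g)$ be the number of zeros of $g$ in $(0,1)$, counting multiplicity. The next estimate, and the two operators that prove it, are due to Cen, Chen and Zhang; see Lemma 3.3 and the proof of Lemma 3.4 in \cite{CCZ}. We include a short proof, in which their Wronskian argument is replaced by Descartes' rule for power series: $Z(g)$ is at most the number of sign changes in the sequence of Taylor coefficients of $g$, see \cite[Part V, Chapter 1]{PS}.

\begin{proposition}[\cite{CCZ}]\label{P-CCZ}
If $a\ge b$ and $g\in\cH(a,b;c)$ is not identically zero, then
\[
Z(g)\le d+\max\big\{0,\lceil (a-b-c)/2\rceil\big\}.
\]
\end{proposition}

\begin{proof}
Define
\begin{align*}
Sg&=(1-\xi)^{1-b}\big((1-\xi)^bg\big)'=(1-\xi)g'-bg,\\
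Tg&=\xi^{2-c}(1-\xi)^{c-b}\big(\xi^{c-1}(1-\xi)^{b-c+1}g\big)'\\
&=\xi(1-\xi)g'+(c-1-b\xi)g .
\end{align*}
Comparing coefficients in \eqref{E-H}, we see that $Sg\in\cH(a,b+1;c+1)$, with polynomial
\[
\widetilde R(k)=(k+a)R(k+1)-(k+c)R(k).
\]
For $c\ge2$ we also have $Tg\in\cH(a-1,b;c-1)$, with polynomial $(k+a-1)R(k)-kR(k-1)$. In both polynomials the terms of degree $d+1$ cancel. If $Sg\equiv0$ or $Tg\equiv0$ then $Z(g)=0$. Otherwise Rolle's Theorem gives $Z(g)\le Z(Sg)+1$. For $c\ge2$ it gives $Z(g)\le Z(Tg)$, thanks to the zero of $\xi^{c-1}$ at the origin.

We argue by induction on $a-b$. If $a=b$, the coefficients of $g$ have the signs of $R(0),R(1),\dots$, so $Z(g)\le d$. If $a>b$ and $c\ge2$, apply the induction hypothesis to $Tg$. If $a-b\ge2$ and $c=1$, apply it to $Sg$.

It remains to treat $a=b+1$, $c=1$. In this case the coefficients of $Sg$ have the signs of $\widetilde R(0),\widetilde R(1),\dots$, and $g(0)=\widetilde R(-1)\Gamma(b)^2$. If $g\cdot Sg>0$ for small $\xi>0$, then $|(1-\xi)^bg|$ initially increases. It has a critical point before its first zero in $(0,1)$, so $Z(g)\le Z(Sg)\le d$. Otherwise $g(0)\ne0$, and $\widetilde R(-1)$ has the sign opposite to the first nonzero term of $\widetilde R(0),\widetilde R(1),\dots$. This sequence then has at most $d-1$ sign changes, so $Z(g)\le Z(Sg)+1\le d$.
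\end{proof}

The next lemma shows that flatness at the separatrix forces sign changes away from it.

\begin{lemma}\label{L-orth}
Let $\beta\ge0$ and $\nu\ge 0$ be integers.
\begin{enumerate}[(a)]
\item If $P+F\not\equiv0$, and $P+A$ and $F_1$ are $O(|t-1|^\beta)$ at $t=1$, then $P+F$ has at least $\beta-L-1$ sign changes in $(1,\infty)$.
\item If $F\not\equiv0$, $\mu_0=\dots=\mu_{\nu-1}=0$, and $A$ and $F_1$ are $O(|t-1|^\beta)$ at $t=1$, then $F_0$ has at least $\beta+\nu-r-1$ sign changes in $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) put $\phi=P+F_0$ and $\alpha=L$, and note that $p\le r+1\le L$. In case (b) put $\phi=F$ and $\alpha=r-\nu$. By Lemma~\ref{L-an} and \eqref{E-inf}, in both cases $\phi=O(|t|^{\alpha+1/2})$ at infinity and $\phi=O(|t-1|^\beta\,|\log|t-1||)$ at $t=1$, uniformly in $\overline\HH$.

Let $q$ be a real polynomial of degree at most $\beta-\alpha-2$. Then $\phi(t)q(t)(t-1)^{-\beta-1/2}$ is $O(|t|^{-2})$ at infinity and $O(|t-1|^{-3/4})$ at $t=1$. Cauchy's Theorem in $\HH$ gives
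\begin{equation}\label{E-cauchy}
\int_{-\infty}^\infty\phi(t)\,q(t)\,(t-1)^{-\beta-1/2}\,dt=0 .
\end{equation}
The factor $(t-1)^{-\beta-1/2}$ is purely imaginary for $t<1$.

In case (a), $\phi$ is real for $t<1$ and equals $P+F-\ii F_1$ for $t>1$. So the real part of \eqref{E-cauchy} is
\[
\int_1^\infty(P+F)\,q\,(t-1)^{-\beta-1/2}\,dt=0 .
\]
In case (b), $\phi$ is real for $t>1$ and purely imaginary for $t<0$. So the imaginary part of \eqref{E-cauchy} gives
\[
\int_0^1F_0\,q\,(1-t)^{-\beta-1/2}\,dt=0 .
\]
If there were at most $\beta-\alpha-2$ sign changes, we could choose $q$ with simple zeros exactly at them. The integrand would then have constant sign, a contradiction.
\end{proof}

\begin{remark}\label{R-pert}
We create further zeros by the usual method of successive perturbations. Let $g$ and $\tilde g$ be analytic on an open interval, without zeros near an endpoint $t_*$, and let $g=o(\tilde g)$ as $t\to t_*$. Suppose that $g$ has at least $N$ sign changes. If $\eta$ is small and $\eta g\tilde g<0$ near $t_*$, then $g+\eta\tilde g$ has at least $N+1$ sign changes. Indeed, it keeps the sign of $g$ at any prescribed finite set of points where $g\neq0$, and it has the opposite sign close enough to $t_*$.
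\end{remark}

\begin{proof}[Proof of Theorem~\ref{T-A}]
By \eqref{E-M} it suffices to consider $P+F$ on $(1,\infty)$. If $F\equiv0$ there are at most $p$ zeros, so for the upper bound we assume $F\not\equiv0$.

Let $n\ge1$, and put $D=p+1+d=n+m+r$ and
\[
\kappa=\max\Big\{0,\Big\lceil\frac{p-n-1}2\Big\rceil\Big\}=\max\Big\{0,\Big\lfloor\frac{m-2n}4\Big\rfloor\Big\}.
\]
By Propositions~\ref{P-series} and \ref{P-CCZ}, $(P+F)^{(p+1)}=F^{(p+1)}$ has at most $d+\kappa$ zeros in $(1,\infty)$. By Rolle's Theorem, $P+F$ has at most $D+\kappa=N(n,m)$ zeros.

Now we prove sharpness. By \eqref{E-inf} no nonzero element of $\cV$ is a polynomial, so the functions $P+F$ form a space of dimension $D+1$. Each nonzero element is asymptotic, as $t\to1^+$, to a nonzero multiple of some $\psi_l$; call $l$ its order. Gaussian elimination gives a basis $g_0,\dots,g_D$ with strictly increasing orders. The order of $g_D$ is at least $D$. By \eqref{E-ord}, Lemma~\ref{L-orth}(a) applies to $g_D$ with $\beta=\lceil D/2\rceil$. Since
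\[
\lceil D/2\rceil-L-1=\lceil (p-n-1)/2\rceil,
\]
the function $g_D$ has at least $\kappa$ sign changes. Adding in turn small multiples of $g_{D-1},\dots,g_0$ as in Remark~\ref{R-pert}, we obtain at least $D+\kappa$ sign changes. By the upper bound, these are all the zeros and they are simple.

Finally let $n=0$, which is an elementary case. For $\gamma>0$ we have $\Gamma(\gamma)(t-u)^{-\gamma}=\int_0^\infty e^{-(t-u)\sigma}\sigma^{\gamma-1}d\sigma$. Taking $\gamma=p-j+\frac12$, $0\le j\le r$, we find
\[
F^{(p+1)}(t)=\int_0^\infty e^{-t\sigma}q(\sigma)\,\sigma^{p-r-1/2}\Big(\int_0^1e^{u\sigma}d\omega\Big)\,d\sigma,\qquad t>1,
\]
where $q\ne0$ is a polynomial of degree at most $r$. The number of real zeros of a Laplace transform, counting multiplicity, is at most the number of sign changes of its density \cite[Part V, Chapter 1]{PS}. Hence $P+F$ has at most $r+p+1=m$ zeros. Since $\int_0^1(t-u)^{s/2}d\omega\sim\pi t^{s/2}$ as $t\to\infty$ for $s=0,\dots,m$, Remark~\ref{R-pert} shows that $m$ simple zeros can occur.
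\end{proof}

\section{Proof of Theorem B}\label{S-B}

Let $J,J_0,J_1$ be the functions $F,F_0,F_1$ that correspond to $f=1$. Note that $J_0$ and $J_1$ are positive on $(0,1)$. We begin with two determinants. The second one will be used in Section~\ref{S-C}.

\begin{lemma}\label{L-det}
The functions
\[
\Delta=F_0J_1-F_1J_0\qquad\text{and}\qquad W=F_0F_1'-F_1F_0'
\]
are real polynomials, and $\Delta=t(1-t)B(t)$ with $\deg B\le L-1$. If $\mu_0=\dots=\mu_{\nu-1}=0$, then $\deg W\le d-\nu$. If $\lambda_0=\dots=\lambda_{l-1}=0$, then $(t-1)^l$ divides $W$.
\end{lemma}

\begin{proof}
By \eqref{E-rel} and its conjugate, outside the real axis we have
\begin{equation}\label{E-det}
\Delta=FJ_1-F_1J,\qquad W=FF_1'-F_1F'.
\end{equation}
So both functions extend holomorphically across $(1,\infty)$. When we insert Lemma~\ref{L-an}(c), the logarithms cancel. Thus both are holomorphic at $t=1$, and near this point
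\begin{equation}\label{E-W}
W=AF_1'-A'F_1-\frac{F_1^2}{\pi(t-1)} .
\end{equation}
By \eqref{E-det}, Lemma~\ref{L-an}(b) and Cauchy's estimates, they have polynomial growth in the right half-plane. Replacing $f$ by $f^*$ turns $\Delta(t)$ and $W(t)$ into $-\Delta(1-t)$ and $W(1-t)$. Hence both are entire functions of polynomial growth, that is, polynomials.

Let $t\to+\infty$ in \eqref{E-det}. We have $J=O(t^{1/2})$ and, by the proof of Lemma~\ref{L-an}(b), $J_1=O(t^{1/2}\log t)$. So $\deg\Delta\le L+1$. Moreover $\Delta(0)=\Delta(1)=0$ by Lemma~\ref{L-an}(a). If $\mu_0=\dots=\mu_{\nu-1}=0$, then $F=O(t^{r-\nu+1/2})$ and $W=O(t^{r-\nu+L})=O(t^{d-\nu})$. The last statement follows from \eqref{E-ord} and \eqref{E-W}.
\end{proof}

Given a function $\phi$ on $\overline\HH$, we call $x\in\R$ a \emph{descending zero} of $\phi$ if, for some $\rho>0$,
\[
\phi(t)=-\rho\,(t-x)+o(|t-x|)\quad\text{as $t\to x$ in $\overline\HH$.}
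\]
The following lemma is an elementary case of the count of zeros of negative type for generalized Nevanlinna functions, cf.~\cite{Lan}.

\begin{lemma}\label{L-count}
Let $\phi$ be holomorphic in $\HH$ and continuous on $\overline\HH$. Assume that $\Im\phi$ is nonnegative and not identically zero on $\R$, and that $\phi=o(|t|^{2N+1})$ at infinity for an integer $N\ge0$. Then the number of zeros of $\phi$ in $\HH$, counting multiplicity, plus the number of its descending zeros is at most $N$.
\end{lemma}

\begin{proof}
Otherwise choose $N+1$ of these zeros, say $z_i\in\HH$ and $x_j\in\R$, and put
\[
\Pi(t)=\prod_i(t-z_i)(t-\bar z_i)\prod_j(t-x_j)^2 .
\]
Then $\Pi\ge0$ on $\R$. The quotient $\phi/\Pi$ is holomorphic in $\HH$ and is $o(1/|t|)$ at infinity. Near $x_j$ it is asymptotic to $-\rho_j/(t-x_j)$ with $\rho_j>0$. Integrate it along the boundary of a large upper half-disc, avoiding each $x_j$ by a small upper semicircle. In the limit the large semicircle contributes $0$ and the small ones contribute $\pi\ii\rho_j$. Taking imaginary parts we get
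\[
\int_\R\frac{\Im\phi(t)}{\Pi(t)}\,dt+\pi\sum_j\rho_j=0,
\]
which is impossible.
\end{proof}

Put
\[
\Phi=F_0F_1,\qquad G=F^2-P^2 .
\]
The function $G$ is holomorphic in $\C\setminus[0,1]$, and $G(t)=-M^+(2t)M^-(2t)$ for $t>1$. We call the pair $(f,P)$ \emph{generic} if
\begin{enumerate}[(i)]
\item $\Delta\not\equiv0$;
\item $F_0(1)$, $F_1(0)$, $F_0'(0)$ and $F_1'(1)$ are nonzero, and all zeros of $\Phi$ in $(0,1)$ are simple;
\item the boundary values of $G$ on $[0,1]$ do not vanish.
\end{enumerate}
Condition (ii) implies that $F_0$ and $F_1$ have finitely many zeros in $[0,1]$, and none in common.

\begin{lemma}\label{L-gen}
Generic pairs are dense.
\end{lemma}

\begin{proof}
For $f=u$ we have $F_0<tJ_0$ and $F_1>tJ_1$ on $(0,1)$, so $\Delta<0$ there. Thus (i) can be achieved by adding to $f$ a small multiple of $u$.

Next add a constant $\eta$ to $f$. This replaces $F_k$ by $F_k+\eta J_k$, $k=0,1$, and does not change $\Delta$. Since $J_0(1)=J_1(0)>0$ and $J_0'(0)=-J_1'(1)>0$, the conditions at the endpoints exclude at most four values of $\eta$. A common zero of the two functions in $(0,1)$ is a root of $\Delta$, which excludes finitely many more. A multiple zero of $F_k+\eta J_k$ requires $-\eta$ to be a critical value of $F_k/J_k$ on $(0,1)$, and these values form a countable set. So (ii) holds for arbitrarily small $\eta$.

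Finally, $G(t)=0$ with $t\in[0,1]$ means that $F_1(t)=0$ and $P(t)=\pm F_0(t)\ne0$. This is avoided by multiplying $P$ by a suitable constant close to $1$.
\end{proof}

Given a generic pair, we use the following notation:
\begin{itemize}
\item $z$ is the number of zeros of $F_0$ in $\HH$, counting multiplicity;
\item $a_+$ and $a_-$ are the numbers of zeros of $F_0$ in $(0,1)$ at which $\Phi'>0$ and $\Phi'<0$, respectively;
\item $w$ is the number of zeros of $F_1$ in $(0,1)$ at which $\Phi'>0$;
\item $\chi=1$ if $\Phi<0$ just to the left of $t=1$, and $\chi=0$ otherwise.
\end{itemize}

\begin{proposition}\label{P-three}
For a generic pair,
\[
z+a_++w+\chi\le L,\qquad z+a_-\le L-1,\qquad w\le L-1 .
\]
\end{proposition}

\begin{proof}
Consider first $\phi=-F_0F_1/t$. It is continuous on $\overline\HH$ and is $O(|t|^{2L})$ at infinity. By Lemma~\ref{L-an}(a), for $t>1$ the function $F_1$ is real and $\Im F_0=-F_1$, while for $t<0$ the function $F_0$ is real and $\Im F_1=F_0$. Therefore
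\[
\Im\phi=\begin{cases}F_1^2/t,&t>1,\\ 0,&0\le t\le1,\\ F_0^2/|t|,&t<0.\end{cases}
\]
The zeros of $\Phi$ in $(0,1)$ with $\Phi'>0$ are descending zeros of $\phi$. If $\chi=1$, then $F_0(1)F_1'(1)>0$ and $t=1$ is a descending zero too. Lemma~\ref{L-count} with $N=L$ gives the first inequality.

For the second one we need a lower bound for $J_0$. If $t\in\HH$ and $0<v<1$, the argument of $(1-tv)^{-1/2}$ lies in $[0,\pi/2]$. Hence \eqref{E-euler} gives
\[
\Big|\frac{J_0(t)}t\Big|\ge\frac1{\sqrt2}\int_0^1v^{-1/2}(1-v)^{1/2}(1+|t|v)^{-1/2}\,dv>0,
\]
and by continuity this holds on $\overline\HH$. Restricting the integral to $1/|t|\le v\le1/2$ we get $|J_0(t)|\ge C|t|^{1/2}\log|t|$ for large $|t|$, with $C>0$.

Now let $\phi=-BF_0/J_0$, with $B\ne0$ as in Lemma~\ref{L-det}. This function is holomorphic in $\HH$, continuous on $\overline\HH$ and $O(|t|^{2L-1}/\log|t|)$ at infinity. It is real for $t\le1$. For $t>1$ we have $F_0=F-\ii F_1$ and $J_0=J-\ii J_1$, so \eqref{E-det} gives
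\[
\Im\phi=-\frac{B\Delta}{|J_0|^2}=\frac{t(t-1)B^2}{|J_0|^2}\ge0 .
\]
At a zero $x\in(0,1)$ of $F_0$ we have $x(1-x)B(x)=-F_1(x)J_0(x)$, and therefore
\[
\phi'(x)=\frac{F_0'(x)F_1(x)}{x(1-x)}=\frac{\Phi'(x)}{x(1-x)} .
\]
So the zeros counted by $a_-$ are descending zeros of $\phi$. Lemma~\ref{L-count} with $N=L-1$ gives the second inequality.

This argument uses only (i) and (ii), which also hold for $f^*$. By \eqref{E-sym}, the number $a_-$ of $f^*$ equals the number $w$ of $f$. This proves the third inequality.
\end{proof}

\begin{proposition}\label{P-G}
For a generic pair, $G$ has at most $m+2w+\chi$ zeros in $\C\setminus[0,1]$, counting multiplicity.
\end{proposition}

\begin{proof}
At infinity $G\sim Ct^{m'}$, with $C\ne0$ and $m'\le\max\{2r+1,2p\}=m$. On the upper side of $[0,1]$,
\[
G=F_0^2-F_1^2-P^2+2\ii\Phi .
\]
In particular $G(0)<0$ and $G(1)$ is real. Let $\theta$ be the continuous argument of $G$ along this side with $\theta(0)=-\pi$. Since $G(\bar t)=\overline{G(t)}$, the argument principle shows that the number of zeros is
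\[
m'+\frac{\theta(1)-\theta(0)}\pi .
\]

If $t\in(0,1)$ and $\theta(t)\in2\pi\Z$, then $G(t)>0$. This forces $F_0(t)\ne0$ and $F_1(t)=0$, and then $\theta'(t)=2\Phi'(t)/G(t)\neq0$. Thus the first point at which $\theta$ reaches any one of the levels $0,2\pi,4\pi,\dots$, if it lies in $(0,1)$, is one of the points counted by $w$. Consequently $\theta<2\pi w$ on $[0,1)$. The equality $\theta(1)=2\pi w$ is possible only if $\Im G<0$ just to the left of $1$, that is, if $\chi=1$. As $\theta(1)\in\pi\Z$, we conclude that $\theta(1)\le(2w-1+\chi)\pi$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-B}]
Since $F_0\not\equiv0$, Lemma~\ref{L-an}(d) and \eqref{E-inf} show that $F$ is not a polynomial. Hence $M^\pm\not\equiv0$ and $G\not\equiv0$. The function $F_0$ has $c^0$ zeros in $(0,1)$, a finite number by \eqref{E-loc}, and $G$ has $c^-+c^+$ zeros in $(1,\infty)$. By Rouch\'e's Theorem these zeros persist, as nearby complex zeros with the same total multiplicity, under small changes of $(f,P)$.

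Choose a sufficiently close generic pair, by Lemma~\ref{L-gen}. For this pair, Propositions~\ref{P-three} and \ref{P-G} give
\begin{align*}
c^0&\le 2z+a_++a_-\le 2L-1-w-\chi,\\
c^-+c^+&\le m+2w+\chi .
\end{align*}
The second line and $w\le L-1$ give the first inequality in \eqref{E-sim}. Twice the first line plus the second line gives the other one. Adding the two inequalities in \eqref{E-sim} we get $2(c^-+c^0+c^+)\le2m+6L-3$, which implies the bound for the total.
\end{proof}

\section{Proof of Theorem C}\label{S-C}

We use \eqref{E-osc} only to see that certain zeros are simple. For completeness we recall its proof from \cite{CCZ}. The coefficient of $t^{k+1}$ in \eqref{E-euler} is zero for $k<i+j$, and otherwise it equals
\[
\frac{\Gamma(j+\frac32)}{\sqrt\pi}\cdot\frac{\Gamma(k-j+\frac12)\,\Gamma(k-i-j+\frac12)}{(k-i-j)!\,(k+1)!}.
\]
Hence $F_0/t\in\cH(\frac12-r,\frac12-L;2)$, and Proposition~\ref{P-CCZ} gives \eqref{E-osc}.

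The next lemma allows us to prescribe the expansions at the separatrix and at infinity at the same time.

\begin{lemma}\label{L-ind}
If $l,\nu\ge0$ and $l+\nu=d+1$, then the linear forms $\lambda_0,\dots,\lambda_{l-1},\mu_0,\dots,\mu_{\nu-1}$ are a basis of the dual space of $\cV$.
\end{lemma}

\begin{proof}
Suppose that they all vanish on some $F\not\equiv0$. By Lemma~\ref{L-det}, $W$ is divisible by $(t-1)^l$ and has degree at most $d-\nu<l$. So $W\equiv0$. Since $F_1\not\equiv0$, this means that $F_0$ is a constant multiple of $F_1$, and hence is holomorphic at $t=1$. This contradicts Lemma~\ref{L-an}(c). As $\dim\cV=d+1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-C}]
Fix $0\le k\le\lceil d/2\rceil$, where $k=0$ corresponds to the first pair in \eqref{E-pairs}. Put $l=\max\{0,2k-1\}$ and $\nu=d-l$. Take $P=0$ and a nonzero $F\in\cV$ with
\[
\lambda_0=\dots=\lambda_{l-1}=0,\qquad \mu_0=\dots=\mu_{\nu-1}=0 .
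\]
By Lemma~\ref{L-ind} we have $\lambda_l\ne0$ and $\mu_\nu\ne0$, and the $d$ vanishing coefficients can be varied independently. By \eqref{E-ord} and Lemma~\ref{L-orth}(b) with $\beta=k$, the function $F_0$ has at least $k+\nu-r-1$ sign changes in $(0,1)$. This number is $L-1$ if $k=0$ and $L-k$ if $k\ge1$.

We now make a finite sequence of perturbations as in Remark~\ref{R-pert}. Each one is so small that the sign changes already obtained persist, and the coefficients among $\lambda_0,\dots,\lambda_l,\mu_0,\dots,\mu_\nu$ that are nonzero remain so.

\emph{Step 1.} Make $\mu_{\nu-1},\dots,\mu_0$ nonzero in this order, each time reversing the sign of $F$ near infinity. Then $F$ has at least $\nu$ sign changes in $(1,\infty)$, and $\mu_0\neq0$.

\emph{Step 2, if $k\ge1$.} Make $\lambda_{2k-2},\dots,\lambda_1$ nonzero in this order, each time reversing the sign of $F_0$ just to the left of $1$. This gives $2k-2$ new sign changes of $F_0$. The quotient $\psi_{2j-1}/\psi_{2j}=\log|t-1|$ has the same sign on both sides of $1$. So by \eqref{E-loc}, each of the $k-1$ perturbations with odd index also reverses the sign of $F$ just to the right of $1$.

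At this stage, for every $k\ge0$, the function $F$ has at least $d-k$ sign changes. Since $P=0$, so do both $M^+$ and $M^-$.

\emph{Step 3, if $k\ge1$.} We still have $F(1)=\lambda_0=0$. Replace $P=0$ by a small nonzero constant. Near the separatrix, $M^+$ and $M^-$ had opposite signs and now have the same sign. So one of them gains a sign change.

\emph{Step 4, if $k\ge1$.} Make $\lambda_0$ nonzero, so that $F_0$ gains one more sign change.

\emph{Step 5, if $m$ is even.} Here $p=r+1$. Add to $P$ a small nonzero multiple of $t^p$. Near infinity, $M^+$ and $M^-$ had opposite signs and now have the same sign. So one of them gains a sign change.

In the end $M^0$ has at least $L-1+k$ sign changes. Step 5 contributes $m-2r-1$ for either parity of $m$. So the number of sign changes of $M^+$ and $M^-$ together is at least
\[
2d+(m-2r-1)=m+2L-1
\]
if $k=0$, and at least
\[
2(d-k)+1+(m-2r-1)=m+2L-2k
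\]
if $k\ge1$. These are the pairs \eqref{E-pairs}. Since they are maximal under \eqref{E-osc} and \eqref{E-sim}, there are no further zeros and all zeros are simple.
\end{proof}

\section{Distribution between the two rotary regions}\label{S-D}

Following \cite{GGM}, we say that the configuration $[c^-;c^0;c^+]$ is realizable if the three Melnikov functions of some system have exactly these numbers of zeros, all of them simple. Let $n,m\ge1$. Since $2N(n,m)\ge2L+2m$, Theorem~\ref{T-B} shows that $c^-$ and $c^+$ never attain their maximum together. The construction above gives more precise information.

\begin{proposition}\label{P-conf}
Let $n,m\ge1$.
\begin{enumerate}[(a)]
\item The configurations $[L-1+j;\,L-1;\,L+m-j]$, $0\le j\le m+1$, are realizable. If $m\le2n+3$, they give all the maximal pairs $(c^-,c^+)$.
\item If $m$ is odd and \eqref{E-sys} is restricted to odd powers of $y$, the maximal realizable configurations are exactly
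\[
[d-k;\,L-1+k;\,d-k],\qquad 0\le k\le\lceil d/2\rceil .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Start as in the proof of Theorem~\ref{T-C} with $k=0$, but stop Step~1 once $\mu_{r+1}\ne0$. Each of $M^-,M^0,M^+$ now has at least $L-1$ sign changes, and $F\sim\mu_{r+1}t^{-1/2}$ at infinity. Introduce in turn small leading terms of orders $t^0,t^{1/2},\dots,t^{m/2}$, using $P$ for the integer powers and $\mu_r,\dots,\mu_0$ for the others. Each of these $m+1$ perturbations reverses the sign of $M^+M^-$ near infinity. So one of the two factors gains a sign change, and the sign of the new coefficient decides which one. By Theorem~\ref{T-B} there are no further zeros and all zeros are simple. If $m\le2n+3$ then $N(n,m)=L+m$, and the last assertion follows from Theorems~\ref{T-A} and~\ref{T-B}.

(b) Here $P=0$, $c^-=c^+$ and $m=2r+1$. So \eqref{E-sim} becomes $c^+\le d$ and $c^0+c^+\le d+L-1$. Together with \eqref{E-osc}, these inequalities have the listed triples as their maximal solutions. They are realized by the proof of Theorem~\ref{T-C} with Step~3 omitted.
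\end{proof}

For $n=m=1$, statement (b) recovers the configurations $[1;0;1]$ and $[0;1;0]$ found in \cite[Section 5]{GGM}.

Two questions are not settled here. One is the complete list of realizable triples $[c^-;c^0;c^+]$ for the general system \eqref{E-sys}. The other is the exact oscillatory and simultaneous count for $n=0$, that is, for perturbations which do not depend on $x$.

\begin{thebibliography}{9}

\bibitem{CCZ} X.~Cen, S.~Chen and C.~Zhang, \emph{The sharp upper bound on the number of zeros of Abelian integrals for a class of perturbed pendulum equations}, preprint, arXiv:2612.41975.

\bibitem{GGM} A.~Gasull, A.~Geyer and F.~Ma\~nosas, \emph{On the number of limit cycles for perturbed pendulum equations}, J. Differential Equations \textbf{261} (2016), 2141--2167; arXiv:1602.00617.

\bibitem{Lan} H.~Langer, \emph{A characterization of generalized zeros of negative type of functions of the class $N_\kappa$}, Oper. Theory Adv. Appl. \textbf{17} (1986), 201--212.

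\bibitem{Mor} A.~D.~Morozov, \emph{Limit cycles and chaos in equations of the pendulum type}, J. Appl. Math. Mech. \textbf{53} (1989), 565--572.

\bibitem{Pet} G.~S.~Petrov, \emph{Elliptic integrals and their nonoscillation}, Funct. Anal. Appl. \textbf{20} (1986), 37--40.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{SC} J.~A.~Sanders and R.~Cushman, \emph{Limit cycles in the Josephson equation}, SIAM J. Math. Anal. \textbf{17} (1986), 495--511.

\bibitem{SHZ} Y.~Shi, M.~Han and L.~Zhang, \emph{Homoclinic bifurcation of limit cycles in near-Hamiltonian systems on the cylinder}, J. Differential Equations \textbf{304} (2021), 1--28.

\bibitem{TJZ} Y.~Tian, T.~Jing and Z.~Zhang, \emph{Small limit cycles bifurcating in pendulum systems under trigonometric perturbations}, arXiv:2310.05220.

\end{thebibliography}

\end{document}
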